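\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amsthm}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\nca}{\mathsf{NCA}}
\newcommand{\degree}{\mathsf{deg}}
\newcommand{\cut}{\mathsf{cut}}
\newcommand{\up}{\mathsf{up}}
\newcommand{\lt}[1]{\mathtt{#1}}
\newcommand{\halt}{\mathtt{\#}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Labeling Schemes for Nearest Common Ancestors\\ Beyond Minor-Universal Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A labeling scheme for nearest common ancestors gives distinct labels to the nodes of a rooted tree, in such a way that two labels determine the label of the nearest common ancestor of their nodes. The shortest published labels for trees on $n$ nodes have $2.318\log n$ bits. They were found in 2017 by Gawrychowski and Łopuszański and by Kuhn, Panagiotou, and Su, and they name the nodes of a minor-universal tree, which is a single tree containing every input as a topological minor. Both papers ask whether, for a given class of trees, anything is lost by restricting attention to schemes of this form.

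We show that the loss can be polynomial, even for a minor-closed class. For the trees obtained by contracting edges of the complete binary tree of height $h$, a smallest minor-universal tree has $\Theta((2+\sqrt2)^{h})$ nodes, and we determine the least possible number of leaves exactly. Yet $\Oh(3^{h})$ labels suffice. With $n=2^{h}$, this is $1.585\log n$ bits against $1.771\log n$.

The scheme uses a universal tree in which some answers are redirected to a higher node, chosen jointly by the two labels. The same device shortens the labels for all trees on $n$ nodes to $2.251\log n+\Oh(1)$ bits. With $o(\log n)$ further bits, queries take constant time.
\end{abstract}

\section{Introduction}

A labeling scheme stores a graph in a distributed way. Each node keeps a short string, and a query about two nodes is answered from their two strings. We study the query that asks for the nearest common ancestor (NCA) of two nodes in a rooted tree. The labels within a tree must be distinct, and the answer is the label of the ancestor.

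In the centralized setting, linear space and constant query time have been known since the work of Harel and Tarjan~\cite{HT}. The distributed setting is less well understood. If the answer has to be a name fixed in advance, Peleg~\cite{Peleg} showed that $\Theta(\log^{2}n)$ bits are needed and sufficient.\footnote{All logarithms are binary.} If the answer is a label chosen by the scheme, $\Oh(\log n)$ bits are enough, as shown by Alstrup, Gavoille, Kaplan, and Rauhe~\cite{AGKR}. Alstrup, Halvorsen, and Larsen~\cite{AHL} placed the leading constant between $1.008$ and $2.772$. This sets NCA apart from adjacency~\cite{ADK} and ancestry~\cite{FK}, for which the constant is $1$.

The best published upper bound, $2.318\log n$, is due to Gawrychowski and Łopuszański~\cite{GL} and, independently, to Kuhn, Panagiotou, and Su~\cite{KPS}; see also their joint paper~\cite{GKLPS}. They build one tree $U$ into which every tree on $n$ nodes can be mapped with all nearest common ancestors preserved, and they label each node by its image. Such a $U$ is called minor-universal. Gawrychowski and Łopuszański observed that all earlier schemes known to them can be put in this form. They also proved that a minor-universal tree needs $\Omega(n^{2.174})$ nodes.

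For adjacency, labeling schemes and universal graphs are equivalent~\cite{KNR}. Both \cite{GL} and \cite{KPS} raise the corresponding question for NCA. In the formulation of \cite{KPS}, can every NCA labeling scheme for a given class of trees be turned into an equivalent one that comes from a minor-universal tree for that class? A positive answer would turn every lower bound for universal trees into a lower bound for labels.

\subsection{Our Results}

We answer the question in the negative. Let $\M_{h}$ be the class of trees obtained from the complete binary tree of height $h$ by contracting edges. These are the trees that describe the prefix relation on a set of binary strings of length at most $h$. The class is closed under minors, and hence under topological minors.

\begin{theorem}
\label{thm:separation}
For every $h\geq 0$, the class $\M_{h}$ has an NCA labeling scheme that uses $(3^{h+1}-1)/2$ labels. The least number of leaves in a minor-universal tree for $\M_{h}$ is exactly
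\[ \lambda_{h}=\frac{(2+\sqrt2)^{h}+(2-\sqrt2)^{h}}{2}. \]
\end{theorem}

The trees in $\M_{h}$ have at most $n=2^{h}$ leaves and fewer than $2n$ nodes. In terms of $n$, every minor-universal tree is larger than our set of labels by a factor of $\Omega(n^{0.186})$.

The mechanism behind the separation also improves the bound for the class of all trees.

\begin{theorem}
\label{thm:general}
Trees on at most $n$ nodes have an NCA labeling scheme with labels of length $2.251\log n+\Oh(1)$. They also have one with labels of length $2.251\log n+\Oh(\log n/\log\log n)$ and constant query time in the word-RAM model.
\end{theorem}

Table~\ref{tbl:results} collects the bounds. Theorem~\ref{thm:general} covers nearly half of the distance from $2.318$ to $2.174$, but it does not go below $2.174$. We therefore do not obtain a separation for the class of all trees on $n$ nodes. That question, and the optimal constant for this class, remain open.

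\begin{table}[h]
\begin{center}
\begin{tabular}{l c c}
\hline
{\bf Trees} & {\bf Size of a minor-universal tree} & {\bf Number of labels}\\
\hline
$\M_{h}$, with $n=2^{h}$ & $\Theta(n^{\log(2+\sqrt2)})=\Theta(n^{1.771\ldots})$ & $\Oh(n^{\log 3})=\Oh(n^{1.585})$\\
General & $\Omega(n^{2.174})$~\cite{GL}, \ $\Oh(n^{2.318})$~\cite{GL,KPS} & $\Oh(n^{2.251})$\\
\hline
\end{tabular}
\end{center}
\caption{Entries without a citation are proved in this paper.}
\label{tbl:results}
\end{table}

\subsection{Our Techniques}

A node of large degree can be expanded into a binary tree. A query that splits inside this binary tree must then return its top. So at every binary branching, the decoder has to learn whether the branching is a real node and, if it is not, which higher node it stands for. A minor-universal tree pays for each possible higher node with separate subtrees.

We instead give every branching three subtrees and occupy only two of them. There are three pairs of subtrees, so the choice of the pair tells the decoder one of three answers. One answer is the branching itself, and the other two are nodes higher up. A single label does not reveal the pair, but two labels that split at the branching do. The construction can be iterated because each subtree lies in exactly two pairs. It thus inherits two candidates for the higher node, and its own top branching again has to choose among three answers.

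The general idea of dividing information between the two queried labels was used by Freedman, Gawrychowski, Nicholson, and Weimann~\cite{FGNW} to separate distance labels from universal trees. They divide the bits of long edge lengths. Here only a constant amount of information is at stake at each branching, and the saving comes from using all three pairs.

For general trees, we combine this device with the heavy paths with a cut-off used in~\cite{YCW,GL,KPS}, and with the dominating sequence of Hrubeš, Wigderson, and Yehudayoff~\cite{HWY}. The new step is to pack the children of a node of large degree into two of the three subtrees. We give these subtrees capacities in ratio $4:3$, so that sizes which round badly for one round well for the other.

The lower bound in Theorem~\ref{thm:separation} applies the counting argument of Gawrychowski and Łopuszański~\cite{GL}, which turns out to be exact for $\M_{h}$. For constant query time we use variable-to-fixed coding in the manner of Tunstall~\cite{Tunstall} and, as in~\cite{GL}, store a small table in every label.

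\section{Preliminaries}

Trees are rooted and unordered, and every node is its own ancestor. We write $\degree(u)$ for the number of children of $u$, $T^{u}$ for the subtree rooted at $u$, and $|T|$ for the size of $T$, meaning its number of nodes. The \emph{weight} of a forest is the total size of its trees. A \emph{subforest} is a subset of these trees.

An NCA labeling scheme for a class of trees has an encoder, which gives distinct labels to the nodes of any tree in the class, and a decoder, which computes the label of $\nca(u,v)$ from the labels of $u$ and $v$. The decoder knows the class but not the tree. If all labels come from a set of $N$ objects, they can be written with $\lceil\log N\rceil$ bits.

An \emph{embedding} of $T$ into a tree $U$ is an injective map $f$ with $f(\nca(u,v))=\nca(f(u),f(v))$ for all $u,v\in T$. It preserves ancestors. It also sends the children of $u$ into the subtrees of different children of $f(u)$, so $\degree(f(u))\geq\degree(u)$. The tree $U$ is \emph{minor-universal} for a class if every tree in the class has an embedding into $U$.

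A family of strings is \emph{prefix-free} if no member is a prefix of another. By Kraft's inequality, a prefix-free family of binary strings with lengths $\ell_{1},\ldots,\ell_{k}$ exists if and only if $\sum_{i}2^{-\ell_{i}}\leq 1$.

A tree $T$ belongs to $\M_{h}$ if and only if its nodes can be given binary \emph{names} $\kappa(u)$ of length at most $h$ such that the root has the empty name, and $u$ is an ancestor of $v$ exactly when $\kappa(u)$ is a prefix of $\kappa(v)$. To see this, identify the nodes of the complete binary tree with binary strings. After a contraction, name each node by the topmost string merged into it. Conversely, given the names, merge every unused string with its parent. We will use two consequences: the names of the children of the root are nonempty and prefix-free, and $T^{v}\in\M_{h-|\kappa(v)|}$ for every $v$.

\section{NCA Labeling Schemes and Trees with Redirections}
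\label{sec:upper}

A \emph{host} is a rooted tree $H$ in which some subtrees, including $H$ itself, are designated as \emph{cells}. Every cell $Q$ contains a distinguished node $z(Q)$, its \emph{fork}, and different cells have different forks. Up to three of the subtrees rooted at children of $z(Q)$ are cells called the \emph{subcells} of $Q$, denoted $Q_{\lt a}$, $Q_{\lt b}$ and $Q_{\lt x}$.

Each cell $Q$ has a \emph{primary anchor} $p(Q)$ and a \emph{secondary anchor} $q(Q)$, which are nodes of $H$. The anchors of subcells are defined by
\begin{equation}
\label{eq:anchors}
\begin{aligned}
p(Q_{\lt a})&=z(Q), &\qquad p(Q_{\lt b})&=z(Q), &\qquad p(Q_{\lt x})&=p(Q),\\
q(Q_{\lt a})&=p(Q), & q(Q_{\lt b})&=q(Q), & q(Q_{\lt x})&=q(Q).
\end{aligned}
\end{equation}
Both anchors of $H$ are $z(H)$. For any other cell that is not a subcell, both anchors are the parent of its root.

For nodes $x,y\in H$ we define
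\[
x\wedge y=
\begin{cases}
p(Q) & \text{if one of $x,y$ lies in $Q_{\lt a}$ and the other in $Q_{\lt x}$, for some cell $Q$,}\\
q(Q) & \text{if one of $x,y$ lies in $Q_{\lt b}$ and the other in $Q_{\lt x}$, for some cell $Q$,}\\
\nca(x,y) & \text{otherwise.}
\end{cases}
\]
In the first two cases $z(Q)=\nca(x,y)$, so the definition is unambiguous. We say that a tree $T$ \emph{embeds into the cell} $Q$ if there is an injective map $f$ from $T$ to $Q$ with $f(\nca(u,v))=f(u)\wedge f(v)$ for all $u,v\in T$. The operation $\wedge$ depends only on the host. Hence, if all trees of a class embed into $H$, the class has an NCA labeling scheme with $|H|$ labels.

The next lemma lets a cell simulate many children of its primary anchor. For a binary string $\sigma$, let $Q[\sigma]$ be the cell reached from $Q$ by reading $\sigma$ from left to right as follows. On every $1$ we move to the $\lt x$-subcell, on the first $0$ to the $\lt a$-subcell, and on every later $0$ to the $\lt b$-subcell.

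\begin{lemma}
\label{lem:route}
Suppose that neither of $\sigma,\tau$ is a prefix of the other, and that $Q[\sigma]$ and $Q[\tau]$ exist. Then these cells are disjoint, and $x\wedge y=p(Q)$ for all $x\in Q[\sigma]$ and $y\in Q[\tau]$.
\end{lemma}

\begin{proof}
Let $\pi$ be the longest common prefix of $\sigma$ and $\tau$, and let $R=Q[\pi]$. If $\pi$ contains no $0$, then $R$ is reached by $\lt x$-moves only, so $p(R)=p(Q)$ by~\eqref{eq:anchors}. One of the two cells lies in $R_{\lt a}$ and the other in $R_{\lt x}$, so $x\wedge y=p(R)$.

Otherwise, $R$ is reached by some $\lt x$-moves, one $\lt a$-move, and then $\lt b$-moves and $\lt x$-moves. The $\lt a$-move makes $p(Q)$ the secondary anchor, and the later moves keep it, so $q(R)=p(Q)$. One of the two cells lies in $R_{\lt b}$ and the other in $R_{\lt x}$, so $x\wedge y=q(R)$.
\end{proof}

\subsection{Contractions of Complete Binary Trees}

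Take the complete ternary tree of height $h$ as the host. Every subtree is a cell whose fork is its root, and the three subtrees below an inner node are its subcells. This host has $(3^{h+1}-1)/2$ nodes, so the following lemma proves the first part of Theorem~\ref{thm:separation}.

\begin{lemma}
\label{lem:ternary}
Every $T\in\M_{g}$ embeds into every cell $Q$ of height $g$.
\end{lemma}

\begin{proof}
We use induction on $g$. Map the root of $T$ to $z(Q)$. For $g=0$ there is nothing more to do. Otherwise, consider a child $v$ of the root. If $\kappa(v)=0\sigma$, embed $T^{v}$ into $Q_{\lt a}[\sigma]$, and if $\kappa(v)=1\sigma$, embed it into $Q_{\lt b}[\sigma]$. This is possible because the chosen cell has height $g-|\kappa(v)|$ and $T^{v}\in\M_{g-|\kappa(v)|}$.

The names of the children are prefix-free, so the chosen cells are disjoint. Let $x$ and $y$ be images of nodes from different subtrees $T^{v}$. If both lie in $Q_{\lt a}$ or both lie in $Q_{\lt b}$, then $x\wedge y=z(Q)$ by Lemma~\ref{lem:route}, because $p(Q_{\lt a})=p(Q_{\lt b})=z(Q)$. If one lies in each, then $x\wedge y=\nca(x,y)=z(Q)$. Finally, $z(Q)\wedge x=z(Q)$ for every $x\in Q$.
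\end{proof}

\subsection{General Trees}
\label{sec:general}

The host for general trees is assembled from three kinds of \emph{parts}: groups, spines and cells. Each part has a real \emph{capacity} $m$. It is empty when $m<1$, and for $m\geq1$ it is defined as follows.
\begin{itemize}
\item The \emph{group} $F(m)$ consists of a cell $C(m)$ and a group $F(m/3)$. The roots of the cells $C(m),C(m/3),C(m/9),\ldots$ are all children of one node, the \emph{owner} of the group.
\item The \emph{spine} $S(m)$ is a downward path whose nodes own groups. From top to bottom, it consists of a spine $S(m/2)$, a \emph{middle node} that owns a group $F(m)$, and another spine $S(m/2)$.
\item The \emph{cell} $Q=C(m)$ starts with a spine $S(m/3)$, and the path continues for one more node, the fork. The fork owns a group $F(m/6)$ and has the subcells
\[ Q_{\lt a}=C(2m/3),\qquad Q_{\lt b}=C(m/2),\qquad Q_{\lt x}=C(m/2). \]
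\end{itemize}
The recursion terminates because the capacity drops by a constant factor at least once in every three steps. The cells of a group are not subcells, so their primary anchor is the owner of the group. We will show that every tree on at most $n$ nodes embeds into $H=C(n)$.

We first record what spines can do. This is the dominating sequence of~\cite{HWY}, as used in~\cite{GL}.

\begin{lemma}
\label{lem:spine}
If $b_{1},\ldots,b_{s}\geq1$ sum to at most $m$, then the path of $S(m)$ contains distinct nodes $w_{1},\ldots,w_{s}$, in this order from the top, such that $w_{i}$ owns a group of capacity at least $b_{i}$.
\end{lemma}

\begin{proof}
For $s\geq1$, let $i\leq s$ be the largest index with $b_{1}+\cdots+b_{i-1}\leq m/2$. Then also $b_{i+1}+\cdots+b_{s}\leq m/2$. Take the middle node as $w_{i}$, and apply induction on $s$ to the two copies of $S(m/2)$.
\end{proof}

Next we pack forests into cells. If $Q$ has capacity $m$, then $Q[\sigma]$ has capacity $m2^{-|\sigma|}$ when $\sigma$ contains no $0$, and $\frac43m2^{-|\sigma|}$ otherwise. We say that a forest \emph{fits} $m$ if its trees can be assigned a prefix-free family of strings so that the size of each tree is at most the capacity just described for its string. For example, a single tree of size at most $m$ fits $m$, using the empty string.

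Consider a tree of size $s\leq\frac43m$. Its \emph{share} with respect to $m$ is the smallest number $\rho\in\{1,\frac12,\frac14,\ldots\}$ with $s\leq\frac43m\rho$. Thus $s>\frac23m\rho$. The tree is \emph{loose} if $s\leq m\rho$. A forest is \emph{full} if its shares sum to exactly $1$. Any forest whose shares sum to at least $1$ has a full subforest, found by adding trees in order of non-increasing share.

\begin{lemma}
\label{lem:kraft}
A forest fits $m$ if its shares sum to less than $1$, or if it is full and contains a loose tree.
\end{lemma}

\begin{proof}
By Kraft's inequality, there is a prefix-free family that gives a string of length $\log(1/\rho)$ to each tree of share $\rho$. In the first case, we can choose the family to contain one additional long string, and we mark that string. In the second case, we mark the string of a loose tree.

For each position in which the marked string has a $0$, flip the bit at this position in all strings that are long enough. The family stays prefix-free, and the marked string now contains no $0$. Therefore every other string contains a $0$ and has capacity $\frac43m\rho$, as needed. If the marked string belongs to a loose tree, its capacity $m\rho$ is sufficient as well.
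\end{proof}

\begin{lemma}
\label{lem:fill}
A forest of weight at most $m$ either fits $m$ or has a subforest of weight more than $2m/3$ that fits $m$.
\end{lemma}

\begin{proof}
If the shares sum to less than $1$, the forest fits. Otherwise take a full subforest. Its weight is more than $2m/3$. It contains a loose tree, since otherwise its weight would exceed $m$. So it fits by Lemma~\ref{lem:kraft}.
\end{proof}

The two subcells $Q_{\lt a}$ and $Q_{\lt b}$ together do better than Lemma~\ref{lem:fill} alone would guarantee.

\begin{lemma}
\label{lem:star}
A forest of weight at most $m$, with all trees of size at most $2m/3$, can be split into three subforests such that the first fits $2m/3$, the second fits $m/2$, and the third has weight at most $m/6$.
\end{lemma}

\begin{proof}
Rescale the sizes so that $m=1$. Either of the following conditions is sufficient.
\begin{enumerate}
\item[(i)] Some subforest of weight at least $1/2$ fits $2/3$. The remaining weight is at most $1/2$, and Lemma~\ref{lem:fill} with capacity $1/2$ leaves less than $1/2-1/3=1/6$.
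\item[(ii)] Some subforest of weight at least $7/18$ fits $1/2$. The remaining weight is at most $11/18<2/3$, and Lemma~\ref{lem:fill} with capacity $2/3$ leaves less than $11/18-4/9=1/6$.
\end{enumerate}
A single tree of size at least $7/18$ satisfies (i) or (ii), so assume that there is no such tree. Then every size lies in an interval $(\frac29 2^{-i},\frac49 2^{-i}]$ for some integer $i\geq0$. Call a tree \emph{small} if its size is at most $\frac14 2^{-i}$, and \emph{big} otherwise.

For small trees we take shares with respect to $1/2$. A small tree has share $\rho=2^{-i-1}$, it is loose, and its size exceeds $\frac49\rho$. If the small trees contain a full subforest, then it fits $1/2$ and has weight more than $4/9>7/18$, so (ii) holds. We may therefore assume that their shares sum to less than $1$, and hence that all small trees together fit $1/2$.

For big trees we take shares with respect to $2/3$. A big tree has share $\rho=2^{-i-1}$, and its size exceeds $\frac12\rho$. If these shares sum to less than $1$, the big trees fit $2/3$ and we are done, with an empty third subforest. Otherwise, let $P$ be a full subforest of big trees. Its weight exceeds $1/2$, so if it contains a loose tree, (i) holds. Suppose it does not. Then each tree of $P$ has size more than $\frac23\rho$, and there are two cases.

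If $P$ contains a tree of share at most $1/4$, remove that tree. What remains fits $2/3$ and has weight more than $\frac23\cdot\frac34=\frac12$, so (i) holds.

Otherwise, $P$ consists of two trees of share $1/2$, with sizes between $1/3$ and $7/18$. Let one of them form the second subforest, and give the string $0$, of capacity $4/9$, to the other. The trees outside $P$ have weight less than $1/3$. By Lemma~\ref{lem:fill}, some of them fit $1/3$ and leave weight less than $1/9$. Prepend a $1$ to their strings. Together with the tree that has the string $0$, they fit $2/3$.
\end{proof}

\begin{lemma}
\label{lem:embed}
Every tree $T$ with $|T|\leq m$ embeds into every cell $Q$ of capacity $m$.
\end{lemma}

\begin{proof}
We use induction on $|T|$. To \emph{hang} a forest from a node $w$ of the host means to embed its trees into disjoint cells strictly below $w$, so that $x\wedge y=w$ whenever $x$ and $y$ are images of nodes from different trees. For forests whose trees are smaller than $T$, we have two ways to do this.

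First, let $R$ be a cell whose root is a child of $p(R)$, and suppose that the forest fits the capacity of $R$. Embed the tree with string $\sigma$ into $R[\sigma]$, using the inductive hypothesis. This cell exists because its capacity is at least the size of the tree. By Lemma~\ref{lem:route}, this hangs the forest from $p(R)$.

Second, a forest of weight at most $a$ can be hung from the owner $w$ of a group $F(a)$, inside that group. By Lemma~\ref{lem:fill} and the previous paragraph, the cell $C(a)$ takes all of the forest except for weight less than $a/3$. We continue with $F(a/3)$ until nothing is left. Nodes $x,y$ from different cells of the group satisfy $x\wedge y=\nca(x,y)=w$.

Now let $v_{1}$ be the root of $T$. As long as $v_{i}$ has a child whose subtree has more than $2m/3$ nodes, call this child $v_{i+1}$. Let $v_{s}$ be the last node so defined. The numbers $b_{i}=|T^{v_{i}}|-|T^{v_{i+1}}|$, for $i<s$, are positive integers with sum less than $m/3$. Lemma~\ref{lem:spine} provides nodes $w_{1},\ldots,w_{s-1}$ on the spine of $Q$. For each $i<s$, map $v_{i}$ to $w_{i}$. The subtrees of the children of $v_{i}$ other than $v_{i+1}$ have weight $b_{i}-1$, and we hang them from $w_{i}$ inside its group.

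Map $v_{s}$ to $w_{s}=z(Q)$. The subtrees of the children of $v_{s}$ satisfy the assumptions of Lemma~\ref{lem:star}. We hang the three resulting subforests from $z(Q)$ inside $Q_{\lt a}$, inside $Q_{\lt b}$, and inside the group of the fork, respectively. The subcell $Q_{\lt x}$ is not used, so $x\wedge y=z(Q)$ for images $x,y$ from different subforests.

The resulting map is injective. Say that a node of $T$ has index $i$ if $v_{i}$ is its nearest ancestor among $v_{1},\ldots,v_{s}$. Two nodes with indices $i<j$ have nearest common ancestor $v_{i}$. Their images have nearest common ancestor $w_{i}$, which is not a fork, so there is no redirection. Now take two nodes with the same index $i$. If they lie in the subtree of the same child of $v_{i}$, the inductive hypothesis applies. Otherwise their nearest common ancestor is $v_{i}$, and $\wedge$ returns $w_{i}$, either because one of the images is $w_{i}$ or because the subtrees hang from $w_{i}$.
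\end{proof}

It remains to count the nodes of $H=C(n)$. Every node has an \emph{address}, the word that records the choices made while descending through the recursive definition. The letters are listed below, each with the factor by which it multiplies the capacity. The last letter of every address is $\halt$.
\begin{center}
\begin{tabular}{l l}
\hline
In a cell & $\lt s$: spine ($\frac13$); \ $\lt a,\lt b,\lt x$: subcells ($\frac23,\frac12,\frac12$); \ $\lt d$: group ($\frac16$); \ $\halt$: the fork\\[2pt]
In a spine & $\lt u,\lt l$: upper, lower spine ($\frac12,\frac12$); \ $\lt m$: middle group ($1$); \ $\halt$: the middle node\\[2pt]
In a group & $\lt f$: first cell ($1$); \ $\lt r$: remaining group ($\frac13$)\\
\hline
\end{tabular}
\end{center}

Set $c=2.251$, and associate the constants $k_{C}=1$, $k_{F}=1.0922$ and $k_{S}=1.884$ with cells, groups and spines. A letter that leads from a part of kind $P$ to a part of kind $P'$ with factor $\varphi$ gets the \emph{probability} $\varphi^{c}k_{P'}/k_{P}$. The letter $\halt$ gets the probability $10^{-4}$. From
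\[ (2/3)^{c}<0.40144,\qquad 2^{-c}<0.21008,\qquad 3^{-c}<0.08434,\qquad 6^{-c}<0.01772 \]
we obtain, for cells, spines and groups respectively,
\begin{align*}
(2/3)^{c}+2\cdot2^{-c}+3^{-c}k_{S}+6^{-c}k_{F}&<0.99986,\\
2\cdot2^{-c}+k_{F}/k_{S}&<0.99989,\\
1/k_{F}+3^{-c}&<1.
\end{align*}
So in every part, the probabilities of the available letters, including $\halt$, sum to at most $1$. Define the probability of a word as the product over its letters. The addresses are prefix-free, so their probabilities sum to at most $1$. For an address that ends in a part of kind $P$ and capacity $m\geq1$, the product telescopes to
\begin{equation}
\label{eq:probability}
10^{-4}\,k_{P}\,(m/n)^{c}\geq10^{-4}\,n^{-c}.
\end{equation}
Hence $|H|\leq10^{4}n^{2.251}$. Together with Lemma~\ref{lem:embed}, this proves the first part of Theorem~\ref{thm:general}.

\section{Lower Bound for Minor-Universal Trees}
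\label{sec:lower}

We now complete the proof of Theorem~\ref{thm:separation}. Define $\lambda_{0}=1$ and, for $h\geq1$,
\begin{equation}
\label{eq:lambda}
\lambda_{h}=\lambda_{h-1}+\sum_{j=1}^{h}2^{j-1}\lambda_{h-j}.
\end{equation}
Then $\lambda_{1}=2$. For $h\geq2$, subtracting twice the equation for $h-1$ gives $\lambda_{h}=4\lambda_{h-1}-2\lambda_{h-2}$, which yields the closed form in Theorem~\ref{thm:separation}. Below we use the fact that, for each $j\geq1$, exactly $2^{j-1}$ integers $d$ satisfy $\lceil\log d\rceil=j$.

\begin{lemma}
\label{lem:attained}
There is a minor-universal tree for $\M_{h}$ with $\lambda_{h}$ leaves and fewer than $2\lambda_{h}$ nodes.
\end{lemma}

\begin{proof}
Let $U_{0}$ be a single node. For $h\geq1$, the root of $U_{h}$ has $2^{h}$ children. The first child carries a copy of $U_{h-1}$, and for $i\geq2$ the $i$-th child carries a copy of $U_{h-\lceil\log i\rceil}$. By~\eqref{eq:lambda}, $U_{h}$ has $\lambda_{h}$ leaves. Every inner node has at least two children, so there are fewer than $2\lambda_{h}$ nodes.

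Given $T\in\M_{h}$, sort the children of its root by non-decreasing length of their names. There are at most $2^{h}$ of them, and by Kraft's inequality the $i$-th name has length at least $\max\{1,\lceil\log i\rceil\}$. By induction, the subtree of the $i$-th child has an embedding into the subtree of the $i$-th child of the root of $U_{h}$. We map the root to the root.
\end{proof}

\begin{lemma}
\label{lem:lower}
Every minor-universal tree $U$ for $\M_{h}$ has at least $\lambda_{h}$ leaves.
\end{lemma}

\begin{proof}
We use induction on $h$; the case $h=0$ is trivial. Let $N_{d}$ be the number of nodes of $U$ with degree at least $d$. Counting the edges of $U$ shows that it has $1+\sum_{d\geq2}N_{d}$ leaves.

Fix $d\geq2$ and let $j=\lceil\log d\rceil$. The \emph{level} of a node $v\in U$ is the largest number of nodes of degree at least $d$ on a downward path starting at $v$. For $s\geq1$, let $U_{d,s}$ consist of the nodes of level at least $s$. This set is closed under taking ancestors. All children in $U$ of a leaf of $U_{d,s}$ have level less than $s$, so such a leaf has degree at least $d$ in $U$ and level exactly $s$. Consequently, $N_{d}$ is at least the sum over $s$ of the number of leaves of $U_{d,s}$.

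Let $K$ be the tree formed by a downward path of $s$ nodes, with leaves attached so that every node of the path has exactly $d$ children. We claim that $K\in\M_{j+s-1}$. Name the nodes of the path $0^{0},0^{1},\ldots,0^{s-1}$. Name the leaves attached to $0^{i}$, for $i<s-1$, by distinct strings $0^{i}1\sigma$ with $|\sigma|=j$. Name the leaves attached to the last node by distinct strings $0^{s-1}\sigma$ with $|\sigma|=j$.

Assume that $j+s-1\leq h$, and take any $T\in\M_{h-j-s+1}$. Identify each leaf of $T$ with the root of its own copy of $K$. Concatenating names shows that the resulting tree belongs to $\M_{h}$, so it has an embedding into $U$. This embedding sends each leaf of $T$ to a node of level at least $s$, and therefore sends all of $T$ into $U_{d,s}$. So $U_{d,s}$ is minor-universal for $\M_{h-j-s+1}$, and by induction it has at least $\lambda_{h-j-s+1}$ leaves.

Summing over $d$ and $s$, and substituting $t=h-s+1$, we find that the number of leaves of $U$ is at least
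\[
1+\sum_{j=1}^{h}\sum_{s=1}^{h-j+1}2^{j-1}\lambda_{h-j-s+1}
=1+\sum_{t=1}^{h}\sum_{j=1}^{t}2^{j-1}\lambda_{t-j}
=1+\sum_{t=1}^{h}(\lambda_{t}-\lambda_{t-1})=\lambda_{h}.\qedhere
\]
\end{proof}

Lemmas~\ref{lem:ternary}, \ref{lem:attained} and~\ref{lem:lower} together prove Theorem~\ref{thm:separation}.

\section{Complexity of the Decoding}
\label{sec:decoding}

The transformation to constant query time in~\cite{GL} is stated for minor-universal trees, so we give a direct argument for the host of Section~\ref{sec:general}. We work in the word-RAM model with words of $\Omega(\log n)$ bits and the usual arithmetic and bitwise operations, including finding the first set bit. We may assume that $n$ is large. The plan is to express $\wedge$ by a few operations on addresses, and then to compress addresses while supporting these operations.

For an address $\alpha$, let $\cut(\alpha,j)$ consist of the first $j-1$ letters of $\alpha$ followed by $\halt$. Let $\up(\alpha,i)=\cut(\alpha,j)$, where $j<i$ is the last position before $i$ that holds one of $\lt a,\lt b,\lt d,\lt m$. If the $i$-th letter of $\alpha$ is chosen in a cell, then by~\eqref{eq:anchors} $\up(\alpha,i)$ is the address of the primary anchor of this cell. If the letter is chosen in a group, $\up(\alpha,i)$ is the address of its owner. Whenever a backward search finds no suitable letter, the result is the address $\halt$ of $z(H)$.

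Let $\alpha\neq\beta$ be addresses that first differ at position $i$. The letters $\alpha_{i}$ and $\beta_{i}$ determine which of the following cases holds, and each case gives the address of $\alpha\wedge\beta$.
\begin{enumerate}
\item The letters are chosen in a spine, or one of them is $\lt s$. Let $\alpha$ be the address that leads to the higher place on the path. In a cell, $\lt s$ is highest. In a spine, the order from the top is $\lt u$, then $\lt m$ and $\halt$ (tied), then $\lt l$. The answer is $\cut(\alpha,j)$ for the first $j\geq i$ with $\alpha_{j}\in\{\lt m,\halt\}$.
\item The letters are chosen in a group, or they are $\lt a$ and $\lt x$. The answer is $\up(\alpha,i)$.
\item The letters are $\lt b$ and $\lt x$. Let $j<i$ be the last position with $\alpha_{j}\notin\{\lt b,\lt x\}$. Then $\alpha_{j}\in\{\lt a,\lt f\}$, and in both cases the secondary anchor is $\up(\alpha,j)$, which is the answer.
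\item In all other cases the answer is the fork, $\cut(\alpha,i)$.
\end{enumerate}
A query therefore needs a constant number of three operations: finding the first mismatch, finding the nearest letter from a given set before or after a position, and cutting.

Let $t=\lceil\frac12\log\log n\rceil$. Split an address from left to right into \emph{blocks}, ending a block as soon as its probability drops below $2^{-t}$ or the letter $\halt$ is read. All letter probabilities lie between $10^{-4}$ and $0.92$, so each block has $\Oh(t)$ letters and probability at least $10^{-4}2^{-t}$. The possible blocks that start in a given kind of part are prefix-free. There are thus only $\Oh(2^{t})$ possible blocks, and we number them with $t+\Oh(1)$ bits. By~\eqref{eq:probability}, an address has at most $c\log n/t+\Oh(1)$ blocks.

The label of a node is built from the address of its image and has three components.
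\begin{enumerate}
\item The numbers of the blocks, in fields of equal width. Unused fields are zero.
\item For each of the eleven letters, a bit vector that marks the blocks containing this letter.
\item A header with the field widths, and a table that depends only on $n$. For every possible block, the table stores its letters. For every position in the block, it also stores the nearest occurrence of each letter on either side, and the number and letter set of the block obtained by cutting there.
\end{enumerate}
The first two components take $c\log n+\Oh(\log n/t+t)$ bits, and the third takes $\Oh(2^{t}t^{2})$ bits. The total is $c\log n+\Oh(\log n/\log\log n)$, and a label occupies a constant number of words.

We represent a position by a block index and an offset within the block. To find the first mismatch, we locate the first differing field and compare the letters of the two blocks, each by an exclusive or followed by a search for the first set bit. To find the nearest letter from a given set, we first consult the table for the current block. If this fails, the bit vectors give the nearest block that contains such a letter, and the table gives the offset. A cut leaves all earlier blocks unchanged, because the splitting proceeds from left to right. So we replace one field using the table, clear the later fields, and update the bit vectors. The result is exactly the label of the new address. Each of the three operations takes constant time, which completes the proof of Theorem~\ref{thm:general}.

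\begin{thebibliography}{10}

\bibitem{ADK}
Stephen Alstrup, Søren Dahlgaard, and Mathias Bæk Tejs Knudsen.
\newblock Optimal induced universal graphs and adjacency labeling for trees.
\newblock In {\em 56th FOCS}, pages 1311--1326, 2015.

\bibitem{AGKR}
Stephen Alstrup, Cyril Gavoille, Haim Kaplan, and Theis Rauhe.
\newblock Nearest common ancestors: a survey and a new algorithm for a distributed environment.
\newblock {\em Theory of Computing Systems}, 37(3):441--456, 2004.

\bibitem{AHL}
Stephen Alstrup, Esben Bistrup Halvorsen, and Kasper Green Larsen.
\newblock Near-optimal labeling schemes for nearest common ancestors.
\newblock In {\em 25th SODA}, pages 972--982, 2014.

\bibitem{FK}
Pierre Fraigniaud and Amos Korman.
\newblock An optimal ancestry labeling scheme with applications to XML trees and universal posets.
\newblock arXiv:1611.02589, 2016.

\bibitem{FGNW}
Ofer Freedman, Paweł Gawrychowski, Patrick K. Nicholson, and Oren Weimann.
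\newblock Optimal distance labeling schemes for trees.
\newblock In {\em PODC}, 2017. arXiv:1608.00212.

\bibitem{GKLPS}
Paweł Gawrychowski, Fabian Kuhn, Jakub Łopuszański, Konstantinos Panagiotou, and Pascal Su.
\newblock Labeling schemes for nearest common ancestors through minor-universal trees.
\newblock In {\em 29th SODA}, 2018.

\bibitem{GL}
Paweł Gawrychowski and Jakub Łopuszański.
\newblock Better labeling schemes for nearest common ancestors through minor-universal trees.
\newblock arXiv:1707.06011, 2017.

\bibitem{HT}
Dov Harel and Robert Endre Tarjan.
\newblock Fast algorithms for finding nearest common ancestors.
\newblock {\em SIAM Journal on Computing}, 13(2):338--355, 1984.

\bibitem{HWY}
Pavel Hrubeš, Avi Wigderson, and Amir Yehudayoff.
\newblock Relationless completeness and separations.
\newblock In {\em 25th CCC}, pages 280--290, 2010.

\bibitem{KNR}
Sampath Kannan, Moni Naor, and Steven Rudich.
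\newblock Implicit representation of graphs.
\newblock {\em SIAM Journal on Discrete Mathematics}, 5(4):596--603, 1992.

\bibitem{KPS}
Fabian Kuhn, Konstantinos Panagiotou, and Pascal Su.
\newblock Nearest common ancestors: universal trees and improved labeling schemes.
\newblock arXiv:1707.08807, 2017.

\bibitem{Peleg}
David Peleg.
\newblock Informative labeling schemes for graphs.
\newblock {\em Theoretical Computer Science}, 340(3):577--593, 2005.

\bibitem{Tunstall}
Brian P. Tunstall.
\newblock {\em Synthesis of Noiseless Compression Codes}.
\newblock PhD thesis, Georgia Institute of Technology, 1967.

\bibitem{YCW}
Fung Yu Young, Chris C. N. Chu, and D. F. Wong.
\newblock Generation of universal series-parallel Boolean functions.
\newblock {\em Journal of the ACM}, 46(3):416--435, 1999.

\end{thebibliography}

\end{document}
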